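\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fal}[1]{\widetilde{#1}}
\numberwithin{equation}{section}

\begin{document}

\title{Dehn multitwists and pseudo--Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a mapping class and $t_a$ the Dehn twist about a circle whose $f$--orbit fills an orientable surface. By a theorem of Fathi, $t_a^jf$ is pseudo--Anosov for all $j$ outside seven consecutive integers. Ivanov asked whether this extends to multitwists, and also, as a weaker question, whether the number of exceptions is bounded in terms of the surface. We settle both questions. As posed, they have negative answers. However, for a multitwist $t$ about $n$ circles on any surface, either no $t^jf$ is pseudo--Anosov, or the exceptions lie in $n$ blocks of eleven consecutive integers. We determine which case occurs, and show that $n$ blocks may be needed. We also prove Fathi's theorem, with his constant, for nonorientable surfaces.
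\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a connected surface of finite type and negative Euler characteristic, orientable or not. Boundary components are treated as punctures, and we assume that $S$ carries a nontrivial Dehn twist. By $\M(S)$ we denote the group of isotopy classes of all diffeomorphisms of $S$, and by $I(\cdot,\cdot)$ the geometric intersection number. A \emph{multitwist} is a product $t_{a_1}^{s_1}\cdots t_{a_n}^{s_n}$ of powers of twists about distinct disjoint circles. The exponents may have different signs.

\subsection{Background}
Suppose that $S$ is orientable and that the circles $f^m(a)$, $m\in\zz$, fill $S$. Long and Morton \cite{LM} showed that $t_a^jf$ is pseudo--Anosov for all but finitely many $j$. Fathi \cite{Fathi} proved that the exceptions lie among seven consecutive integers. For a pseudo--Anosov map $f$ of a closed surface, Boyer, Gordon and Zhang \cite{BGZ} lowered seven to six.

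The fifth of Ivanov's problems on mapping class groups \cite{Iv15} concerns the case of several circles. Let $t=t_{a_1}^{\pm1}\cdots t_{a_n}^{\pm1}$ be a multitwist, and suppose that the $f$--orbits of $a_1,\dots,a_n$ together fill $S$. Call $j$ \emph{exceptional} if $t^jf$ is not pseudo--Anosov. Ivanov asks whether there is a constant $N_S$, depending only on $S$, such that
\begin{enumerate}
\item[(Q1)] the exceptional $j$ lie among $N_S$ consecutive integers,
\end{enumerate}
or at least such that
\begin{enumerate}
\item[(Q2)] there are at most $N_S$ exceptional $j$.
\end{enumerate}
We know of no published answer to either question.

Fathi's proof rests on estimates of intersection numbers, and these deteriorate when twists of opposite signs are combined (cf Lemma 4.2 of \cite{IvBook}). A single twist on a nonorientable surface presents the same difficulty, since its lift to the orientable double cover has two factors of opposite signs. For that case Stukow \cite{Stukow} found the formula
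\[I(t_a^n(b),b)=|n|I(a,b)^2-\sum k_i^2\qquad (n\neq0).\]
His idea is to cut $b$ into segments along $a$ and to show that intersection points can be lost only along segments which run parallel to one another. The $k_i$ are the sizes of the parallel classes of one--sided segments. We apply this idea to an arbitrary multitwist and to three different circles.

\subsection{Main results}
Both (Q1) and (Q2) fail on every closed orientable surface of genus $g\geq2$. In the appendix we give an example in which every $j$ is exceptional. We also give a product of $g$ right twists for which the exceptional set is finite and contains $g$ integers prescribed at will.

Our main result says that nothing worse can happen (cf Theorem \ref{tw:ivanov}). \emph{For every multitwist $t$ about $n$ circles and every $f\in\M(S)$, either all $j$ are exceptional, or the exceptional $j$ lie in at most $n$ blocks of eleven consecutive integers.} Under Ivanov's hypothesis the first case arises only from an explicit cancellation between circles in one $f$--orbit. In particular (Q2) holds for products of right twists and orientation preserving $f$. In genus $g$ with $p$ punctures one can take $N_S=11(3g-3+p)$, and for closed surfaces linear growth in $g$ is necessary.

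We deduce this from a theorem on products $t_{a_1}^{j_1}\cdots t_{a_n}^{j_n}f$ with independent exponents, in which the circles may intersect (cf Theorem \ref{tw:main}). It also implies that the exponents for which such a product is not pseudo--Anosov form a union of at most $11^nn!$ cosets in $\zz^n$ (cf Corollary \ref{wn:cosets}). For $n=1$ we obtain Fathi's constant seven on all surfaces (cf Theorem \ref{tw:seven}). We do not claim that eleven is optimal. The punctured torus shows that it cannot be replaced by a number less than five.

For orientable $S$ one could also try Dehn filling of a drilled mapping torus, as in \cite{LM,BGZ}. The obvious estimate from the $6$--theorem \cite{Agol,Lack} would then allow twelve integers for each circle. We use no $3$--manifold topology. The plan of testing a periodic circle against an intersection inequality is Fathi's. The numbers $c(\eta,\eta')$ below are a form of the annular projections of \cite{MM}, and the order in Section \ref{sec:fam} is the usual order on the syllables of a word in a right--angled Artin group (cf \cite{CLM}).

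\section{Preliminaries}
Fix a complete hyperbolic metric of finite area on $S$. A \emph{circle} is an unoriented simple closed geodesic, and $\M(S)$ acts on circles in the usual way. Two circles \emph{cross} if they meet transversely. Otherwise we call them \emph{disjoint}, even if they are equal. The number of distinct, pairwise disjoint circles is bounded in terms of $S$. We extend $I$ bilinearly to finite sums of circles.

A two--sided circle $a$ always comes with an orientation of its regular neighbourhood, which determines the twist $t_a$. Diffeomorphisms transport this orientation, so that $ht_ah^{-1}=t_{h(a)}$. An equality $a=b$ refers to the underlying circles, and it implies $t_a=t_b^{\pm1}$.

We use the Nielsen--Thurston classification in the following form (see \cite{Th}, and \cite{Wu} for nonorientable surfaces).

\begin{prop}\label{prop:NT}
An element $h\in\M(S)$ is pseudo--Anosov if and only if no circle has a finite $h$--orbit.\qed
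\end{prop}

\begin{prop}\label{prop:FLP}
Let $a$ and $b$ be two--sided circles with $I(a,b)=1$. For every circle $y$ and integer $m$,
\[|m|\,I(y,a)\leq I(y,b)+I(t_a^m(y),b).\]
\end{prop}
\begin{proof}
For orientable $S$ this is a special case of Proposition 3.4 of \cite{FM}. In general a regular neighbourhood of $a\cup b$ is a torus with a hole, so it lifts to the orientable double cover. This lift contains copies of $a$, $b$ and $t_a^{-m}(b)$. The preimage of $y$ meets each copy as many times as $y$ meets the original, so the orientable case applies.
\end{proof}

\section{Action of a multitwist on a circle}
Throughout this section $A$ is a set of distinct, disjoint two--sided circles, and $a\in A$.

\subsection{Definitions}
Fix a lift $\fal a$ of $a$ to the hyperbolic plane, and call its two sides \emph{left} and \emph{right}. The lift of $t_a$ which is the identity just to the left of the collar of $\fal a$ agrees, just to the right of this collar, with a generator $\gamma$ of the stabiliser of $\fal a$. Each side determines an open arc at infinity. We order both arcs so that $\gamma$ moves points forward.

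A \emph{line} is a lift of a circle. A line $\xi$ crossing $\fal a$ has a left end $l(\xi)$ and a right end $r(\xi)$. Its \emph{exits} $\lambda(\xi)$ and $\rho(\xi)$ are the first lifts of circles of $A$ which it meets after leaving $\fal a$ to the left and to the right. The parts of $\xi$ between $\fal a$ and the exits project to \emph{segments} of the circle, that is, to arcs into which $A$ cuts it. Distinct right exits cut off disjoint half--planes, so they inherit an order from the right arc at infinity. The same holds on the left.

If $p,q$ are two ends, or two exits, on the same side, put
\[[p,q]=\begin{cases}k&\text{if } q=\gamma^kp,\\ k+\frac12&\text{if }\gamma^kp<q<\gamma^{k+1}p.\end{cases}\]
A \emph{strand} of a circle $y$ at $a$ is a $\langle\gamma\rangle$--orbit of lifts of $y$ crossing $\fal a$. There are $I(y,a)$ of them, and we represent each by one of its lines. Two strands are \emph{adjacent on the right} if $[\rho(\xi),\rho(\eta)]$ is an integer, and similarly on the left. This means that the corresponding segments are parallel.

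For strands $\eta,\eta'$ define
\begin{align*}
c(\eta,\eta')&=[r(\eta),r(\eta')]-[l(\eta),l(\eta')],\\
\bar c(\eta,\eta')&=[\rho(\eta),\rho(\eta')]-[\lambda(\eta),\lambda(\eta')].
\end{align*}
Two lines with a common end coincide, so $c(\eta,\eta')$ is an integer. It depends neither on $A$ nor on the choice of $\fal a$ and the names of its sides. It is also preserved by $\M(S)$.

Let $\nu(\xi,\eta)$ be the number of integers strictly between $[\lambda(\eta),\lambda(\xi)]$ and $[\rho(\eta),\rho(\xi)]$. This number is symmetric in $\xi$ and $\eta$. For a sum of circles $y$, let $\nu_a(y,\eta)$ be the sum of $\nu(\xi,\eta)$ over all strands $\xi$ of $y$ at $a$.

\begin{tw}\label{tw:index}
Let $M$ be a multitwist about circles of $A$, in which $t_a$ has exponent $s$. For any strands $\eta,\eta'$ at $a$ and any sum of circles $y$,
\[\nu_a(y,\eta)+\nu_a(M(y),\eta')\geq\bigl(|s-c(\eta,\eta')|-3\bigr)\,I(y,a).\]
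\end{tw}

The other exponents of $M$ play no role in this estimate. We first show that $\nu$ counts intersection points which cannot be cancelled.

\subsection{Adjacent segments}
\begin{lem}\label{lem:count}
For every circle $b$ and every sum of circles $y$,
\[\sum_{a\in A}\ \sum_{\eta}\nu_a(y,\eta)\leq I(y,b),\]
where $\eta$ runs over the strands of $b$ at $a$.
\end{lem}
\begin{proof}
We may assume that $y$ is a circle. Call a pair of lines crossing $\fal a$ \emph{proper} if their left exits are distinct, their right exits are distinct, and the orders on the two sides are opposite. Then $\nu(\xi,\eta)$ is the number of $k$ for which $(\xi,\gamma^k\eta)$ is proper.

The lines of a proper pair have linked ends, so they intersect. Since they have different exits on both sides, $\fal a$ is the only lift of $A$ which they both cross. Hence two proper pairs, at any circles of $A$, are equivalent under the deck group only if they belong to the same $a$ and differ by a power of $\gamma$. Finally, the orbits of intersecting pairs of lifts of $y$ and $b$ correspond to the points where $y$ crosses $b$.
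\end{proof}

\begin{lem}\label{lem:shift}
Let $M$ and $s$ be as in Theorem \ref{tw:index}. There is a bijection $\xi\mapsto\xi'$ from the strands of $y$ at $a$ to those of $M(y)$ such that
\[\lambda(\xi')=\lambda(\xi),\qquad\rho(\xi')=\gamma^s\rho(\xi).\]
In particular, twists about circles of $A\setminus\{a\}$ do not change $\nu_a(y,\eta)$.
\end{lem}
\begin{proof}
Represent $M$ by a map supported in collars of $A$. The preimage of the complement of these collars has one component on each side of the collar of $\fal a$. Take the lift of $M$ which is the identity on the left component. It commutes with $\gamma$ and equals $\gamma^s$ on the right component. It therefore preserves the half--plane beyond each left exit, and it takes the half--plane beyond a right exit $\rho$ to the one beyond $\gamma^s\rho$. Let $\xi'$ be the line with the same ends as the image of $\xi$.
\end{proof}

\begin{lem}\label{lem:side}
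Let $\xi,\eta,\eta'$ be lines crossing $\fal a$. Put
\[u=[\rho(\eta),\rho(\xi)],\qquad v=[\rho(\xi),\rho(\eta')],\qquad z=[\rho(\eta),\rho(\eta')],\]
and let $e$ be half the number of integers in the pair $(u,v)$. Then
\begin{enumerate}
\item $|u+v-z|+e\leq1$, and $|u+v-z|+e\leq\frac12$ unless $\eta$ and $\eta'$ are adjacent on the right;
\item $\bigl|z-[r(\eta),r(\eta')]\bigr|\leq\frac12$.
\end{enumerate}
The same holds on the left.
\end{lem}
\begin{proof}
If $u$ or $v$ is an integer, then $z=u+v$. Moreover $e=1$ only if both are integers, and then so is $z$. If neither is an integer, then $e=0$ and
\[\gamma^{u+v-1}\rho(\eta)<\rho(\eta')<\gamma^{u+v+1}\rho(\eta),\]
so $|u+v-z|\leq\frac12$. This proves (1).

If $z$ is not an integer, the two numbers in (2) are equal. If it is, then $r(\eta')$ and $\gamma^zr(\eta)$ lie beyond the same exit. Hence $r(\eta')$ is strictly between $\gamma^{z-1}r(\eta)$ and $\gamma^{z+1}r(\eta)$.
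\end{proof}

\subsection{Proof of Theorem \ref{tw:index}}
Fix a strand $\xi$ of $y$, and let $\xi'$ be as in Lemma \ref{lem:shift}. Denote the numbers of Lemma \ref{lem:side} by $u_r,v_r,e_r$ on the right and by $u_l,v_l,e_l$ on the left. Then $\nu(\xi,\eta)$ counts the integers strictly between $u_l$ and $u_r$, while $\nu(\xi',\eta')$ counts those strictly between $v_l$ and $v_r-s$.

The number of integers strictly between two elements of $\frac12\zz$ is at least their distance, diminished by $\frac12$ for each of the two which is an integer. Thus only adjacency causes a loss, and
\[\nu(\xi,\eta)+\nu(\xi',\eta')\geq\bigl|(u_r+v_r)-(u_l+v_l)-s\bigr|-e_r-e_l.\]
By Lemma \ref{lem:side}(1),
\begin{equation}\label{eq:strand}
\nu(\xi,\eta)+\nu(\xi',\eta')\geq|s-\bar c(\eta,\eta')|-2,
\end{equation}
and $2$ may be replaced by $1$ if $\eta$ and $\eta'$ are adjacent on neither side. By Lemma \ref{lem:side}(2),
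\begin{equation}\label{eq:cc}
|c(\eta,\eta')-\bar c(\eta,\eta')|\leq1.
\end{equation}
Summing \eqref{eq:strand} over $\xi$ proves the theorem.\qed

\subsection{Further remarks}
For a single twist the estimate can be improved.

\begin{prop}\label{prop:single}
Let $A=\{a\}$, and let $b,b'$ be two--sided circles crossing $a$. Suppose that a sum of circles $y$ satisfies $I(y,a)>0$ and
\[I(y,b)\leq I(y,a),\qquad I(t_a^s(y),b')\leq I(y,a).\]
Then the mean of $|s-\bar c(\eta,\eta')|$, over the strands $\eta$ of $b$ and $\eta'$ of $b'$, is at most $\frac72$. If $I(a,b)=I(a,b')$, it is at most $3$.
\end{prop}
\begin{proof}
Put $d=I(a,b)$ and $d'=I(a,b')$. Sum \eqref{eq:strand} over $\xi$ and average over the $dd'$ pairs $(\eta,\eta')$. By Lemma \ref{lem:count}, the mean in question is at most $2+\frac1d+\frac1{d'}$. This suffices unless $d=d'=1$.

Let $d=d'=1$. If $\eta$ and $\eta'$ are adjacent on neither side, the improved form of \eqref{eq:strand} gives $|s-\bar c(\eta,\eta')|\leq3$. Otherwise the only segment of $b'$ is parallel to the only segment of $b$, so $b'=t_a^k(b)$ for some $k$. Lemma \ref{lem:shift} shows that $k=\bar c(\eta,\eta')$, and Proposition \ref{prop:FLP} with $m=s-k$ gives $|s-k|\leq2$.
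\end{proof}

\begin{lem}\label{lem:range}
Let each of $P$ and $P'$ be a set of pairwise disjoint circles. As $\eta$ runs over the strands of $P$ at $a$, and $\eta'$ over those of $P'$, the values $c(\eta,\eta')$ lie among three consecutive integers.
\end{lem}
\begin{proof}
Two different strands of $P$ have representatives $\eta_1,\eta_2$ such that $\eta_2$ lies between $\eta_1$ and $\gamma\eta_1$. Replacing $\eta_1$ by $\eta_2$ lowers each of the two brackets defining $c$ by an amount in $[0,1]$. So it changes $c$ by at most $1$. The same applies to $P'$.
\end{proof}

\section{Families of twists}\label{sec:fam}
A \emph{family} $(a_1,\dots,a_n;f)$ consists of $n\geq0$ two--sided circles, not necessarily disjoint, and an element $f\in\M(S)$. Its \emph{members} are the maps
\[h(j_1,\dots,j_n)=t_{a_1}^{j_1}\cdots t_{a_n}^{j_n}f.\]
We extend the indices to $\zz$ by $a_{i+n}=f(a_i)$ and $j_{i+n}=j_i$, and we write $T_i=t_{a_i}^{j_i}$. Thus $fT_if^{-1}=T_{i+n}$.

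The family is \emph{degenerate} if some circle with a finite $f$--orbit is disjoint from all $a_i$, $i\in\zz$. Every member then permutes this orbit, so no member is pseudo--Anosov. The family is \emph{reduced} if, whenever $a_i=a_k$ and $i<k$, some $a_l$ with $i<l<k$ crosses $a_i$.

\begin{lem}\label{lem:merge}
Suppose that a nondegenerate family is not reduced. Then there are $i\neq k$ in $\{1,\dots,n\}$ and $\varepsilon=\pm1$ such that $a_i$ and $a_k$ lie in one $f$--orbit and the following holds. Every member is conjugate to the map obtained from it by omitting $T_i$ and replacing $j_k$ by $j_k+\varepsilon j_i$.

If $S$ is oriented, $f$ preserves the orientation, and all $t_{a_l}$ are right twists, then $\varepsilon=1$.
\end{lem}
\begin{proof}
Take $i<k$ such that $a_i=a_k$ and no $a_l$ with $i<l<k$ crosses $a_i$. Write $t_{a_i}=t_{a_k}^{\varepsilon}$. If $k\equiv i\pmod n$, then $a_i$ has a finite $f$--orbit and, by periodicity, is disjoint from every $a_l$. This is excluded, so $k\not\equiv i$.

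Two operations preserve the conjugacy class of $T_1\cdots T_nf$. We may shift the indices, since
\[T_1^{-1}(T_1\cdots T_nf)T_1=T_2\cdots T_{n+1}f.\]
We may also interchange consecutive factors whose circles are disjoint. Using these operations, move $T_i$ forward, together with its translates $T_{i+mn}$, past the factors $T_l$ with $i<l<k$ and $l\not\equiv i$. It then stands next to $T_k$, and the two combine into $t_{a_k}^{j_k+\varepsilon j_i}$. Now shift back and reduce $i$ and $k$ modulo $n$.
\end{proof}

For the rest of this section the family is reduced and $n\geq1$. Write $i\prec k$ if there are indices $i=i_0<i_1<\dots<i_r=k$, with $r\geq1$, such that consecutive circles $a_{i_l}$ cross. This partial order is invariant under translation by $n$. If $i\prec k$ and no index lies between them in this order, then $k$ is an \emph{upper cover} of $i$ and $i$ is a \emph{lower cover} of $k$. In that case $a_i$ crosses $a_k$.

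\begin{lem}\label{lem:order}
Incomparable indices correspond to distinct, disjoint circles. For every $i$ there is $m>0$ with $i\prec i+mn$. In particular every index has an upper and a lower cover.
\end{lem}
\begin{proof}
Crossing circles have comparable indices by definition, and equal circles have comparable indices because the family is reduced. It follows that the infinitely many indices $i+mn$ are not pairwise incomparable. Translating a comparable pair gives the second claim.
\end{proof}

Suppose now that a member $h=T_1\cdots T_nf$ is not pseudo--Anosov. By Proposition \ref{prop:NT}, some circle has a finite $h$--orbit. Let $x_0$ be the sum of this orbit, and define $x_i$ for all $i\in\zz$ by $x_i=T_i^{-1}(x_{i-1})$. Then $x_n=fh^{-1}(x_0)=f(x_0)$, and hence $x_{i+n}=f(x_i)$ for every $i$. The \emph{weights}
\[w_i=I(x_{i-1},a_i)=I(x_i,a_i)\]
therefore have period $n$. If they all vanish, then all $x_i$ are equal, $f(x_0)=x_0$, and the family is degenerate.

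\begin{lem}\label{lem:states}
Let $i\prec k$, and let $u_1<\dots<u_r$ be all indices $u$ with $i\prec u\prec k$. There are sums of circles $y_0,\dots,y_r$ such that $y_l=T_{u_l}^{-1}(y_{l-1})$ and
\[I(y_0,a_i)=w_i,\qquad I(y_l,a_{u_l})=w_{u_l},\qquad I(y_r,a_k)=w_k.\]
\end{lem}
\begin{proof}
Call $D\subset\zz$ an \emph{ideal} if it is bounded above, contains all integers up to some $m$, and contains $p$ whenever it contains some $q\succ p$. Let $x_D$ be obtained from $x_m$ by applying the maps $T_p^{-1}$, for $p\in D$ and $p>m$, in increasing order. This does not depend on $m$. We claim that if $p\notin D$ and both $D$ and $D\cup\{p\}$ are ideals, then
\begin{equation}\label{eq:ideal}
x_{D\cup\{p\}}=T_p^{-1}(x_D),\qquad I(x_D,a_p)=w_p.
\end{equation}
If $q\in D$ and $q>p$, then $a_q$ is disjoint from $a_p$, since otherwise $p\in D$. This gives the first equality. If $q\notin D$ and $q<p$, then $a_q$ is again disjoint from $a_p$, since otherwise $q\in D$. Let $D'=\{q\in D:q<p\}$. Adding indices in increasing order, we pass through ideals from $D'$ both to $D$ and to $\{q:q<p\}$. By the first equality, both $x_D$ and $x_{p-1}$ are obtained from $x_{D'}$ by twists which fix $a_p$. This gives the second equality.

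Now put $D=\{p<k: i\not\prec p\}$. Both $D$ and $D\setminus\{i\}$ are ideals. So are the sets obtained from $D$ by adding $u_1,\dots,u_r,k$ successively. Take $y_l=x_{D\cup\{u_1,\dots,u_l\}}$ and apply \eqref{eq:ideal}.
\end{proof}

\section{Pseudo--Anosov members of a family}
\begin{tw}\label{tw:main}
Let $(a_1,\dots,a_n;f)$ be a reduced, nondegenerate family. There are sets $J_1,\dots,J_n$, each consisting of eleven consecutive integers, such that $t_{a_1}^{j_1}\cdots t_{a_n}^{j_n}f$ is pseudo--Anosov whenever $j_i\notin J_i$ for all $i$.
\end{tw}
\begin{proof}
For $n=0$ this is Proposition \ref{prop:NT}, so let $n\geq1$.

By a \emph{centre} of an index $p$ we mean a number $c(\eta,\eta')$ computed at $a_p$, where $\eta$ is a strand of the circle of an upper cover of $p$ and $\eta'$ is a strand of the circle of a lower cover. The centres do not depend on the exponents, and they are the same for $p$ and $p+n$. Different upper covers of $p$ are incomparable, and so are different lower covers. By Lemmas \ref{lem:order} and \ref{lem:range}, the centres of $p$ lie among three consecutive integers. Let $J_p$ be the set of integers within distance $4$ of one of these three.

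Suppose that some member is not pseudo--Anosov, although
\begin{equation}\label{eq:far}
|j_p-c|\geq5\quad\text{for every index $p$ and every centre $c$ of $p$.}
\end{equation}
Define the weights as in Section \ref{sec:fam}. The set $Q=\{p:w_p>0\}$ is nonempty and periodic.

\textsc{Step 1:} \emph{Choice of a circle.}
By Lemma \ref{lem:order}, there are two elements of $Q$ joined by a chain in $Q$ with at least $2n+1$ terms. Let $q_0\prec\dots\prec q_s$ be a longest chain in $Q$ between them. For some $l$ with $0<l<s$ we have
\[w_{q_{l-1}}\leq w_{q_l}\geq w_{q_{l+1}}.\]
Indeed, otherwise the weights along the chain would form a strictly decreasing sequence followed by a strictly increasing one. As the weights take at most $n$ values, the chain would have at most $2n$ terms.

Put $q=q_l$. Choose a lower cover $i$ and an upper cover $k$ of $q$ with $q_{l-1}\preceq i$ and $k\preceq q_{l+1}$. Since the chain is longest, either $k=q_{l+1}$ or $w_k=0$, and similarly for $i$. In any case
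\begin{equation}\label{eq:max}
w_i\leq w_q,\qquad w_k\leq w_q.
\end{equation}
Let $E=\{p\in Q:i\prec p\prec k\}$, so that $q\in E$. No two elements of $E$ are comparable, again because the chain is longest. Thus $A=\{a_p:p\in E\}$ consists of distinct, disjoint circles, and $M=\prod_{p\in E}T_p$ is a multitwist.

Apply Lemma \ref{lem:states} to $i\prec k$, and put $y=y_r$. A step with $w_{u_l}=0$ does not change $y_{l-1}$. Hence $y_0=M(y)$ and
\begin{equation}\label{eq:y}
I(y,a_k)=w_k,\qquad I(M(y),a_i)=w_i,\qquad I(y,a_p)=w_p\quad(p\in E).
\end{equation}

\textsc{Step 2:} \emph{$E=\{q\}$.}
For $p\in E$ choose an upper cover $p^+\preceq k$ and a lower cover $p^-\succeq i$. Let $\eta_p$ and $\eta_p'$ be strands at $a_p$ of $a_{p^+}$ and $a_{p^-}$ respectively. By Theorem \ref{tw:index} and \eqref{eq:far},
\begin{equation}\label{eq:two}
\nu_{a_p}(y,\eta_p)+\nu_{a_p}(M(y),\eta_p')\geq2w_p.
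\end{equation}

Suppose that $p^+\neq k$. Then $p^+=u_l$ for some $l$, and $w_{p^+}=0$ because no two elements of $E$ are comparable. So $y_l$ is disjoint from $a_{p^+}$. Since $p<p^+$, the sum $y$ is obtained from $y_l$ by twists about circles of $A\setminus\{a_p\}$. Lemmas \ref{lem:count} and \ref{lem:shift} give $\nu_{a_p}(y,\eta_p)=0$. In the same way $\nu_{a_p}(M(y),\eta_p')=0$ if $p^-\neq i$.

Thus only strands of $a_k$ contribute to the first term of \eqref{eq:two}, and only strands of $a_i$ to the second. Summing over $E$ and using Lemma \ref{lem:count}, \eqref{eq:y} and \eqref{eq:max}, we get
\[2\sum_{p\in E}w_p\leq w_k+w_i\leq2w_q.\]
All terms on the left are positive, so $E=\{q\}$.

\textsc{Step 3.}
Now $M=t_{a_q}^{j_q}$. By \eqref{eq:max} and \eqref{eq:y}, Proposition \ref{prop:single} applies with $a=a_q$, $b=a_k$ and $b'=a_i$. Hence some pair of strands satisfies $|j_q-\bar c(\eta,\eta')|\leq\frac72$. By \eqref{eq:cc} we have $|j_q-c(\eta,\eta')|<5$, contrary to \eqref{eq:far}.
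\end{proof}

For one circle the constant is smaller. The next theorem is due to Fathi when $S$ is orientable and $f$ preserves the orientation.

\begin{tw}\label{tw:seven}
Let $a$ be a two--sided circle whose $f$--orbit fills $S$. The integers $j$ for which $t_a^jf$ is not pseudo--Anosov lie among seven consecutive integers.
\end{tw}
\begin{proof}
The family $(a;f)$ is nondegenerate, and so it is reduced by Lemma \ref{lem:merge}. Let $m>0$ be least such that $f^m(a)$ crosses $a$, and put $b=f^m(a)$, $b'=f^{-m}(a)$. Then $I(a,b)=I(a,b')$. Comparable indices differ by at least $m$, so $1$ is the only index $u$ with $1-m\prec u\prec1+m$.

If $t_a^jf$ is not pseudo--Anosov, then all weights are equal and positive. Lemma \ref{lem:states} gives a sum $y$ with
\[I(y,b)=I(t_a^j(y),b')=I(y,a)>0.\]
By Proposition \ref{prop:single}, $j$ is within distance $3$ of the mean of the numbers $\bar c(\eta,\eta')$. This mean does not depend on $j$.
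\end{proof}

\begin{wn}\label{wn:cosets}
For an arbitrary family, the set of $(j_1,\dots,j_n)\in\zz^n$ whose member is not pseudo--Anosov is a union of at most $11^nn!$ cosets. Each coset is defined by equations $\sum_{i\in B}\pm j_i=\mathrm{const}$, in which the sets $B$ are pairwise disjoint.
\end{wn}
\begin{proof}
We use induction on $n$. For a degenerate family the set is $\zz^n$, and for a nondegenerate family with $n=0$ it is empty. If a nondegenerate family is not reduced, Lemma \ref{lem:merge} lowers $n$. If it is reduced, Theorem \ref{tw:main} places the set in $11n$ hyperplanes $j_i=u$. On such a hyperplane, shift the indices so that $T_i$ is the last factor, and absorb $T_i$ into $f$. This gives a family with $n-1$ circles.
\end{proof}

\section{Ivanov's questions}
Let $t=t_{a_1}^{s_1}\cdots t_{a_n}^{s_n}$ be a multitwist with all $s_i\neq0$, and let $f\in\M(S)$. As long as the family $(a_1,\dots,a_n;f)$ is neither degenerate nor reduced, apply Lemma \ref{lem:merge}: omit $a_i$, replace $s_k$ by $s_k+\varepsilon s_i$, and omit $a_k$ as well if this sum is zero. After at most $n$ steps we reach a family which is degenerate or reduced. We call it a \emph{reduction} of $(t,f)$.

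\begin{tw}\label{tw:ivanov}
If a reduction of $(t,f)$ is degenerate, then no $t^jf$ is pseudo--Anosov. Otherwise the integers $j$ for which $t^jf$ is not pseudo--Anosov lie in at most $n$ blocks of eleven consecutive integers.
\end{tw}
\begin{proof}
Let $b_1,\dots,b_m$ be the circles of the reduction and $r_1,\dots,r_m$ their exponents. Thus $m\leq n$ and all $r_i\neq0$. By Lemma \ref{lem:merge}, $t^jf$ is conjugate to $t_{b_1}^{r_1j}\cdots t_{b_m}^{r_mj}f$ for every $j$. This proves the first statement. In the second case Theorem \ref{tw:main} shows that an exceptional $j$ satisfies $r_ij\in J_i$ for some $i$. Each of these conditions confines $j$ to eleven consecutive integers.
\end{proof}

\begin{wn}\label{wn:positive}
Suppose that the $f$--orbits of $a_1,\dots,a_n$ together fill $S$, and that one of the following holds:
\begin{enumerate}
\item no two of the circles $a_i$ lie in the same $f$--orbit;
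\item $S$ is oriented, $f$ preserves the orientation, the $t_{a_i}$ are right twists, and in each of these $f$--orbits the exponents $s_i$ have nonzero sum.
\end{enumerate}
Then $t^jf$ is pseudo--Anosov for all but at most $11n$ integers $j$.
\end{wn}
\begin{proof}
In case (1) no step of the reduction is possible. In case (2) each step preserves the sum of the exponents in every orbit, so every orbit retains a circle. In both cases the orbits of the remaining circles fill $S$, so the reduction is nondegenerate.
\end{proof}

\appendix
\section{Two examples on a closed orientable surface}
Let $S$ be closed and orientable of genus $g\geq2$. All twists below are right twists. Recall that a \emph{chain} is a sequence of circles in which consecutive terms meet once and all other pairs are disjoint. A chain of $2g$ circles fills $S$.

\subsection{All exponents may be exceptional}
Realise $S$ as the compact Riemann surface of $v^2=z^{2g+1}-1$, and put $\zeta=e^{2\pi i/(2g+1)}$. For $k$ modulo $2g+1$, let $c_k$ be the circle in the class of the preimage of the chord $[\zeta^k,\zeta^{k+1}]$. Then $c_1,\dots,c_{2g}$ is a chain. The map $f(z,v)=(\zeta^2z,v)$ has finite order and takes $c_k$ to $c_{k+2}$. Since $2g+1$ is odd, the orbit of $c_0$ contains every $c_k$, so it fills $S$.

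The circles $c_0$ and $c_2$ are disjoint. They are distinct, because $c_3$ crosses only the second. For $t=t_{c_0}t_{c_2}^{-1}$ we have
\[t^jf=t_{c_0}^j\,(ft_{c_0}^{-j}f^{-1})\,f=t_{c_0}^j\,f\,t_{c_0}^{-j}.\]
Every $t^jf$ therefore has finite order, and we obtain the following.

\begin{tw}
Questions \textup{(Q1)} and \textup{(Q2)} have negative answers on every closed orientable surface of genus at least $2$.\qed
\end{tw}

\subsection{Exceptional exponents may be prescribed}
Even for products of right twists, (Q1) fails and the number of blocks in Theorem \ref{tw:ivanov} cannot be lowered.

\begin{tw}
Let $m_1,\dots,m_g$ be any integers. There are disjoint circles $a_1,\dots,a_g$ and an orientation preserving $f$ such that the $f$--orbits of the $a_i$ fill $S$ and the following holds. For $t=t_{a_1}\cdots t_{a_g}$, the set of exceptional $j$ is finite and contains $m_1,\dots,m_g$.
\end{tw}
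\begin{proof}
Realise $S$ as the compact Riemann surface of $v^2=z\prod_{k=1}^g(z^2-k^2)$. The preimages of the intervals between consecutive roots give a chain $c_1,\dots,c_{2g}$. The map $\varphi(z,v)=(-z,iv)$ has order $4$ and takes $c_k$ to $c_{2g+1-k}$. Put
\[a_k=c_{2k-1},\qquad M=t_{a_1}^{-m_1}\cdots t_{a_g}^{-m_g},\qquad f=M\varphi.\]
The circles $a_k$ and $f(a_k)$ form the image of the chain under $M$, so they fill $S$. By Corollary \ref{wn:positive}, the exceptional set is finite.

For $j=m_l$ the twist about $a_l$ disappears, and $t^jf$ is a member of the family formed by $\varphi$ and the circles $a_k$ with $k\neq l$. The $\varphi$--orbits of these circles form a proper subset of the chain, with at most $2g-2$ intersection points. Since $\chi(S)=2-2g$, their complement is not a union of disks. Hence some circle is disjoint from all of them. Its $\varphi$--orbit is finite, so the family is degenerate and $t^jf$ is not pseudo--Anosov.
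\end{proof}

\begin{wn}
For products of right twists and orientation preserving $f$, the least constant in \textup{(Q2)} on the closed orientable surface of genus $g\geq2$ lies between $g$ and $33(g-1)$.\qed
\end{wn}

\end{document}
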